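\documentclass[acmsmall, screen, nonacm]{acmart}
\usepackage{amsthm}
\usepackage{cleveref}

\newtheorem{hypothesis}{Hypothesis}

\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Wait}{\mathsf{Wait}}
\newcommand{\code}[1]{\langle #1 \rangle}
\newcommand{\bits}{\{0,1\}}
\newcommand{\probe}{\mathsf{probe}}
\newcommand{\hint}{\mathsf{hint}}
\newcommand{\Sv}{\mathsf{Sieve}}
\newcommand{\wire}[1]{\mathit{#1}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{Almost Fair Is Not Almost Linear: Lower Bounds for Simulation and B\"uchi Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Direct simulation is a greatest fixed point, and it can be computed in time linear in the size of the simulation game. Delay simulation, its \emph{almost fair} relaxations and fair simulation also involve least fixed points, and the best algorithms for them are essentially quadratic on sparse games. The simplest case is the solution of B\"uchi games. Whether these admit a linear-time algorithm has been open since the 1980s, and to our knowledge no superlinear lower bound was known, even under a hypothesis.
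We prove a conditional lower bound of $m^{3/2-o(1)}$ for B\"uchi games with $m$ edges, and hence for all of these simulations, parity games and mean-payoff games. It also shows that the textbook algorithm is optimal when there are at most $\sqrt m$ accepting states. The hypothesis, which we introduce, says that a certain password search cannot be amortized over many instances. We prove it in the random oracle model: a faster algorithm for B\"uchi games would beat the black-box bound for \emph{every} efficient hash function.
Without any hypothesis, we show that games built from $g$ black-box components have query complexity $g^{3/2}$ up to logarithmic factors. We also show that deterministic black-box reductions from the usual problems of fine-grained complexity cannot give a superlinear bound.
\end{abstract}

\maketitle

\section{Introduction}

Simulation is popular as a technique for proving language inclusion because it is local and cheap. For safety properties, one deletes pairs of states that violate a local condition until none is left, and the total work is linear in the size of the simulation game.

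Liveness changes the picture. A visit to an accepting state on the left must \emph{eventually} be answered on the right, so an inductive relation appears inside the coinductive one. This happens in delay simulation~\cite{EWS} and in fair simulation~\cite{HKR}. It also happens in the \emph{almost fair} simulations of Correnson, Kuhn and Finkbeiner~\cite{CKF}, who show that a few tame alternations of fixed points already give convenient proof rules. Such proofs remain short and easy to check. To \emph{find} one, however, the standard algorithms recompute the inner fixed point each time the outer one shrinks.

Is this recomputation avoidable? When the left automaton has no fairness assumption, all these notions amount to a B\"uchi game, so this is an old question. B\"uchi games with $m$ edges and $f$ accepting vertices have been known to be solvable in time $O(mf)$ since the 1980s~\cite{VW}. Dense games with $n$ vertices can be solved in time $O(n^2)$~\cite{CH}, but for sparse games only a logarithmic factor has been saved~\cite{CJH}. In the other direction, we know of no earlier evidence against a linear-time algorithm, even for parity games. One obstacle is that both players have short certificates, which makes the usual hypotheses of fine-grained complexity hard to apply.

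In this paper, we make the following contributions.
\begin{enumerate}
\setlength\itemsep{.6em}
\item We make the obstacle precise. B\"uchi games have \emph{unique} certificates of linear size, even when they contain black-box components. As a result, deterministic black-box reductions from Orthogonal Vectors or Hitting Set cannot prove a superlinear bound (\Cref{sec:certificates}).

\item We introduce a search problem that avoids the obstacle. A \emph{vault} hides a key among $M^2$ candidates, and opening $M$ vaults takes $\Omega(M^3)$ black-box queries (\Cref{sec:vaults}). Our main construction is a B\"uchi game of size $M^{2+o(1)}$ that opens all of them (\Cref{thm:construction}).

\item We deduce that B\"uchi games, and the delay, double delay, repeated delay, right-biased and fair simulations, require time $m^{3/2-o(1)}$, unless vaults given by circuits can be opened polynomially faster than by brute force. Under the same hypothesis, $O(mf)$ is optimal for $f\le\sqrt m$ (\Cref{thm:main}). One state on the left and two events suffice.

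\item We prove unconditionally that the exponent $3/2$ is exact for games with $g$ black-box components. Randomized algorithms may need $\Omega(g^{3/2}/\log^3 g)$ queries (\Cref{thm:oracle-lower}), and $O(g^{3/2})$ deterministic queries always suffice (\Cref{thm:oracle-upper}).
\end{enumerate}

Two limits should be clear from the start. The bound on running time is conditional, and its hypothesis is new: we support it by a proof in the random oracle model, and we do not derive it from an established conjecture. Also, the gap between $m^{3/2}$ and $m^2$ remains open for games with many accepting states.

\section{Preliminaries}

We recall the simulations under study and explain how to program them with monotone circuits. Logarithms are in base two. Running times refer to a random access machine, and randomized algorithms may err with probability $1/3$.

\subsection{B\"uchi Automata and Simulations}

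Fix two finite B\"uchi automata over the same events. For a set $Z$ of pairs of states, let
\[
\Pre(Z) \triangleq \{(s_1,s_2) \mid \forall e.\ \forall s_1\xrightarrow{e}s_1'.\ \exists s_2\xrightarrow{e}s_2'.\ (s_1',s_2')\in Z\}.
\]
Let $N_1$ be the set of pairs whose left state is not accepting, and $F_2$ the set of pairs whose right state is accepting. The relations of~\cite{CKF} can be written as follows.

\begin{definition}[Simulations]
Let $\Reach(X)\triangleq\mu Y.\,(F_2\cap\Pre(X))\cup\Pre(Y)$ and $\Wait(X)\triangleq\mu Y.\,X\cup\Pre(Y)$. Then
\begin{align*}
\texttt{direct} &\triangleq \nu X.\,(N_1\cup F_2)\cap\Pre(X), &
\texttt{rb} &\triangleq \nu X.\,\Reach(X),\\
\texttt{delay} &\triangleq \nu X.\,\Reach(X)\cup(N_1\cap\Pre(X)), &
\texttt{2delay} &\triangleq \Wait(\texttt{delay}),\\
\texttt{rdelay} &\triangleq \Wait\big(\nu X.\,\Reach(\Wait(X))\cup(N_1\cap\Pre(X))\big).
\end{align*}
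\end{definition}

In the \emph{simulation game}, Spoiler takes a left transition and Duplicator answers by a right transition with the same event. A player who cannot move loses. The relation \texttt{fair} is the winning region of Duplicator when she must visit accepting states infinitely often if Spoiler does~\cite{HKR,EWS}. We call \texttt{rb}, \texttt{delay}, \texttt{2delay}, \texttt{rdelay} and \texttt{fair} the \emph{live simulations}.

\begin{lemma}\label{lem:coincide}
If every left state is accepting, the five live simulations coincide.
\end{lemma}
\begin{proof}
Here $N_1=\emptyset$, so $\texttt{delay}=\texttt{rb}$. This is the standard expression for the winning region of a B\"uchi game, so it equals \texttt{fair}. For every $Z$ we have $\Pre(\Reach(Z))\subseteq\Reach(Z)$, hence $\Wait(\Reach(Z))=\Reach(Z)$. This gives $\texttt{2delay}=\texttt{rb}$. Finally, $B=\nu X.\,\Reach(\Wait(X))$ contains \texttt{rb} by monotonicity. It has the form $\Reach(Z)$, so $\Wait(B)=B$ and $B=\Reach(B)$. Thus $\texttt{rdelay}=B=\texttt{rb}$.
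\end{proof}

\subsection{Fixed-Point Systems}

Bit vectors are ordered pointwise, with least element $\bot$ and greatest element $\top$. A monotone circuit is built from constants and binary gates $\wedge$ and $\vee$. Its size is its number of wires.

\begin{definition}[System]
A \emph{system} is a monotone circuit $G(X,Y)$ with inputs $X,Y\in\bits^n$ and $n$ outputs. We write $L(X)\triangleq\mu Y.\,G(X,Y)$. The \emph{solution} of $G$ is $W\triangleq\nu X.\,L(X)$.
\end{definition}

We use two principles throughout: $X\le L(X)$ implies $X\le W$, and $G(X,Y)\le Y$ implies $L(X)\le Y$. Let $A_\top$ be the automaton with one accepting state $*$ and a loop on each of the events $0$ and $1$.

\begin{lemma}\label{lem:automaton}
A system of size $m$ with $n$ outputs can be turned in linear time into a B\"uchi automaton with $O(m)$ transitions, at most $n+1$ accepting states, and states $o_1,\dots,o_n$, such that $W_j=1$ iff $(*,o_j)$ belongs to any of the live simulations with $A_\top$ on the left.
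\end{lemma}
\begin{proof}
Take one state for each input, gate and constant, and let $o_j$ be the $j$-th output. An $\vee$ gate has transitions to both arguments on both events. An $\wedge$ gate moves to its first argument on $0$ and to its second on $1$. The inputs $X_j$ and $Y_j$ move to $o_j$ on both events, and the constants loop. The accepting states are the inputs $X_j$ and the constant $1$.

By induction on the circuit, a gate evaluates to $1$ at $(X,Y)$ iff Duplicator can force the play from that gate to leave the circuit through the constant $1$ or through an input of value $1$. So $L(X)_j=1$ iff from $o_j$ she can force the first accepting state to be the constant $1$ or an input $X_i$ of value $1$. The greatest fixed point of $L$ is therefore her winning region for the B\"uchi condition, restricted to the outputs. \Cref{lem:coincide} concludes.
\end{proof}

\subsection{Dual-Rail Circuits and Oracles}

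The \emph{code} $\code{x}$ of $x\in\bits^w$ has $2w$ wires, called \emph{rails}. Rail $(t,v)$ is $1$ iff $x_t=v$. By De Morgan's laws, a Boolean circuit of size $s$ for a function $\varphi$ yields a monotone \emph{dual-rail} circuit of size $O(s)$ that maps $\code{x}$ to $\code{\varphi(x)}$. On other inputs we rely only on monotonicity.

To model black-box components, fix an oracle $O:\bits^w\to\bits$. An \emph{oracle gate} has $2w$ input rails and two output rails, and it has one of three \emph{statuses}:
\begin{itemize}
\item it is \emph{empty} if both rails of some input bit are $0$, and then it outputs $\bot$;
\item it is \emph{exact} if its input is a code $\code{x}$, and then it outputs $\code{O(x)}$; we call $x$ its \emph{address};
\item it is \emph{overfull} otherwise, and then it outputs $\top$.
\end{itemize}
This is a monotone function. When its input increases, the status can only move down this list, and a gate that stays exact keeps its address. An \emph{oracle system} is a system that may contain oracle gates. If $O$ has a circuit of size $s$, each oracle gate can be replaced by a monotone circuit of size $O(s+w)$, which gives an ordinary system. A query algorithm knows the oracle system, and we count only its queries to $O$.

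\section{Unique Certificates}\label{sec:certificates}

The outer iteration $\top\ge L(\top)\ge L(L(\top))\ge\cdots$ restarts the inner iteration at every step. Once its values are known, however, they can all be checked in a single pass.

\subsection{Evaluation along a Chain}

\begin{lemma}\label{lem:chain}
Let $G$ have $g$ oracle gates. Given any $X^0\ge X^1\ge\dots\ge X^t$, one can compute every $L(X^i)$, and evaluate the circuit at every pair $(X^i,L(X^i))$, with at most $g$ queries in total.
\end{lemma}
\begin{proof}
Iterate $G(X^t,\cdot)$ from $\bot$ to obtain $L(X^t)$. Then, for $i=t-1,\dots,0$, iterate $G(X^i,\cdot)$ from $L(X^{i+1})$. We have $L(X^{i+1})\le G(X^i,L(X^{i+1}))$ and $L(X^{i+1})\le L(X^i)$, so this iteration increases and ends at $L(X^i)$. The pairs at which the circuit is evaluated form an increasing chain. Hence each oracle gate is exact for at most one address.
\end{proof}

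In particular, a single least fixed point costs at most $g$ queries. By a decreasing iteration, so does a single greatest fixed point, such as direct simulation.

\begin{theorem}\label{thm:degree}
In a system with $g$ oracle gates, every bit of the solution is a real polynomial of degree at most $g$ in the bits of the oracle.
\end{theorem}
\begin{proof}
Consider a strictly decreasing sequence $\top=X^0>\dots>X^t$. By \Cref{lem:chain}, a decision tree of depth $g$ tests whether $L(X^i)=X^{i+1}$ for all $i<t$ and $L(X^t)=X^t$. The indicator of this test has degree at most $g$. For each oracle, exactly one sequence passes, and it ends in $W$. So $W_j$ is the sum of the indicators of the sequences with $X^t_j=1$.
\end{proof}

\subsection{Limitations of the Usual Hypotheses}

The Orthogonal Vectors and Hitting Set~\cite{AVW} problems have the forms $\exists a\,\exists b.\ O(a,b)$ and $\exists a\,\forall b.\ O(a,b)$, where $a$ and $b$ range over $N$ values and $O$ is a cheap test. Both are conjectured to need about $N^2$ time. A superlinear bound for B\"uchi games would follow from a system of size $N^{2-\varepsilon}$ for either one. No system that uses the test as a black box can be so small.

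\begin{corollary}
An oracle system that computes $\exists a\,\exists b.\ O(a,b)$ for every $O$, or $\exists a\,\forall b.\ O(a,b)$ for every $O$, has at least $N^2$ oracle gates.
\end{corollary}
\begin{proof}
The multilinear polynomials $1-\prod_{a,b}(1-O(a,b))$ and $1-\prod_a(1-\prod_b O(a,b))$ have degree $N^2$.
\end{proof}

We therefore need a problem whose answer has a short and unique certificate that is nevertheless hard to find.

\section{Vaults}\label{sec:vaults}

From now on $M\ge32$ is a power of two, and we identify $[M]$ with $\bits^{\log M}$.

\subsection{Keys, Alarms and Hints}

Picture a user with $M$ accounts, each protected by a password from a dictionary of size $M$. One of the passwords is a master password, and all the others are stored encrypted under it. An attacker does not know which account has the master password.

\begin{definition}[Vault]
A \emph{vault} has a password $p_r\in[M]$ for each \emph{row} $r\in[M]$, a \emph{key row} $\rho\in[M]$ and a \emph{secret} $\beta\in\bits$. Its \emph{key} is $\kappa=(\rho,p_\rho)$. It is accessed through two functions. The first is
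\[
\probe(r,c)=\begin{cases}
\texttt{blank} & \text{if } c\ne p_r,\\
\texttt{alarm} & \text{if } c=p_r \text{ and } r\ne\rho,\\
\texttt{found}(\beta) & \text{if } (r,c)=\kappa.
\end{cases}
\]
The second is $\hint:[M]^2\times[M]\to[M]$. It satisfies $\hint(\kappa,r)=p_r$ for all $r$, and it is arbitrary elsewhere.
\end{definition}

A vault has a canonical certificate of $O(M)$ queries: the whole key row, the hints under the key, and the alarms they point to. This design adapts the pointer functions of G\"o\"os, Pitassi and Watson~\cite{GPW} and the cheat sheets of Aaronson, Ben-David and Kothari~\cite{ABK}.

We consider $S\le M$ vaults at once, and index their data by $i\in\{1,\dots,S\}$. Their \emph{answer} is $\beta_1\oplus\dots\oplus\beta_S$. In a \emph{random} vault, the passwords, the key row, the secret and the unconstrained hints are uniform and independent.

\subsection{The Cost of Opening Vaults}

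\begin{lemma}\label{lem:query}
An algorithm that makes at most $q$ queries to $S$ independent random vaults outputs their answer with probability at most $\frac12+\frac{8q}{SM^2}$.
\end{lemma}
\begin{proof}
We may assume that the algorithm is deterministic. A query \emph{names} $(r,c)$ if it is $\probe(r,c)$ or $\hint((r,c),r')$ for some $r'$.

We first show that $t$ queries to one random vault name its key with probability at most $4t/M^2$. Consider a \emph{null vault}, with random passwords, an alarm at every $(r,p_r)$, and independent uniform hints. A random vault is obtained from it by choosing $\rho$ and $\beta$ independently, and then overwriting $\probe(\rho,p_\rho)$ and $\hint((\rho,p_\rho),\cdot)$. The two runs agree until $(\rho,p_\rho)$ is named. Since $\rho$ is independent of the null run, the probability we seek is $1/M$ times the expected number of rows $r$ for which the null run names $(r,p_r)$.

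Until $(r,p_r)$ is named, $p_r$ is uniform among the columns not yet named in row $r$. So a query to a row with fewer than $M/2$ named columns names its password for the first time with probability at most $2/M$. At most $2t/M$ rows ever reach $M/2$ named columns. The expected number of rows is thus at most $4t/M$, as required.

Now let $t=2q/S$. Let $Z$ count the vaults whose key is named within the first $t$ queries \emph{to that vault}. Fixing the other vaults and applying the bound above gives $\mathbb{E}[Z]\le4St/M^2$. Fewer than $S/2$ vaults receive more than $t$ queries, so $Z\ge S/2$ whenever all keys are named. By Markov's inequality, this has probability at most $16q/(SM^2)$. If some key is not named, flipping the secret of the first such vault changes the answer and leaves the run unchanged. On that event the algorithm is right with probability exactly $1/2$.
\end{proof}

\subsection{The Vault Hypothesis}

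To speak of running time, we give the vaults to the algorithm explicitly. A \emph{presentation} of size $s\ge\log M$ consists of two Boolean circuits $T,H$ of size at most $s$, and of \emph{labels} $z_{i,r}$ of a common length $\ell\le s$, such that
\[
\probe_i(r,c)=T(z_{i,r},c)\qquad\text{and}\qquad\hint_i(k,r)=H(z_{i,r},k).
\]
Brute force computes the answer of $M$ presented vaults in time $M^3\poly(s)$.

\begin{hypothesis}[Vault Hypothesis]
There is no $\varepsilon>0$ for which a randomized algorithm computes the answer of every presentation of $M$ vaults in time $M^{3-\varepsilon}\poly(s)$.
\end{hypothesis}

This is a worst-case statement about general circuits. Hash functions provide candidate hard instances.

\begin{example}\label{ex:hash}
Let $h$ and $h'$ be functions with $5\log M$ and $\log M$ output bits. Choose passwords, key rows and secrets at random, and let $v_{i,r}=\probe_i(r,p_{i,r})$. Publish the labels $z_{i,r}=(i,r,y_{i,r},e_{i,r})$, where
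\[
y_{i,r}=h(i,r,p_{i,r},v_{i,r})\qquad\text{and}\qquad e_{i,r}=p_{i,r}\oplus h'(i,\kappa_i,r).
\]
The circuit $T(z_{i,r},c)$ tries the three non-blank values $v$. It returns one with $h(i,r,c,v)=y_{i,r}$ if there is one, and \texttt{blank} otherwise. The circuit $H(z_{i,r},k)$ returns $e_{i,r}\oplus h'(i,k,r)$. This is a presentation unless an unintended pair $(c,v)$ matches some $y_{i,r}$. For a random $h$, that happens with probability at most $3/M^2$.
\end{example}

\begin{proposition}[Random oracles]\label{prop:rom}
Let $h$ and $h'$ be independent random functions. An algorithm that receives all labels of \Cref{ex:hash} and makes $q$ calls to $h$ and $h'$ outputs the answer with probability at most $\frac12+\frac{8q}{SM^2}$.
\end{proposition}
\begin{proof}
We simulate it with $q$ queries to random vaults. Choose all $y_{i,r}$ and $e_{i,r}$ uniformly. Answer $h(i,r,c,v)$ by $y_{i,r}$ if $\probe_i(r,c)=v$, and by a fresh uniform string otherwise, remembering earlier answers. Answer $h'(i,k,r)$ by $e_{i,r}\oplus\hint_i(k,r)$. The labels, the two functions and the secrets have the same joint distribution as in \Cref{ex:hash}. So \Cref{lem:query} applies.
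\end{proof}

A refutation of the hypothesis would break \Cref{ex:hash} polynomially faster than this bound for \emph{every} choice of hash functions with circuits of size $M^{o(1)}$, on every instance without an unintended match. This is evidence and not proof, since security with a random oracle need not transfer to concrete functions~\cite{CGH}. The hypothesis also implies that satisfiability of general circuits with $n$ inputs has no $2^{(1-\varepsilon)n}\poly(s)$ algorithm, because such an algorithm would speed up the search in each row. We know of no converse.

\section{Opening Vaults by Simulation}

Let $K$ be the least power of two with $K\ge4\log M$. We call $S$ vaults \emph{balanced} if no value occurs more than $K$ times in $(\rho_1,\dots,\rho_S)$, nor in any of the sequences $(p_{1,r},\dots,p_{S,r})$. If each of these $M+1$ sequences has independent uniform entries, balance fails with probability at most
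\begin{equation}\label{eq:balance}
(M+1)\,M\binom{S}{K}M^{-K}\;\le\;\frac{(M+1)M}{K!}\;\le\;\frac1M .
\end{equation}

\subsection{The Problem of Mixed Labels}

We can afford only polylogarithmically many copies of the circuit $T$ for each pair $(r,c)$. We would like the vaults to use these copies in turn, one vault per outer iteration. Monotonicity stands in the way. Any derivation that lets a vault use a copy in a later iteration is also available now, because $X$ is larger now. A copy that receives several labels at once may turn on all its output rails, and then its alarm is lost.

The hints solve this problem. Later vaults wait until the current key has been derived. They are then let in everywhere except at the certificate of the current vault, that is, its key row and one copy in each other row. These few protected copies are enough to refute all wrong keys. The wrong keys then disappear from $X$, and the current vault stops sending its labels to the other rows. Each vault permanently uses up about a $1/M$ fraction of the circuit, so the circuit can serve $M$ vaults.

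What remains is to route labels around the protected copies with a monotone circuit of near-linear size.

\subsection{Sieves}

\begin{lemma}[Sieve]\label{lem:sieve}
There is a monotone circuit $\Sv$ of size $O(KM\log^4M)$, with $S$ input blocks of $2\log M$ rails and one output for each $(c,b)\in[M]\times\{1,\dots,K\}$, with the following property. If $0\le j\le S$ and no value occurs more than $K$ times in $p_1,\dots,p_j$, then
\[
\Sv(\code{p_1},\dots,\code{p_j},\top,\dots,\top)[c,b]=1
\quad\text{iff}\quad c\text{ occurs fewer than }b\text{ times in }p_1,\dots,p_j .
\]
\end{lemma}
\begin{proof}
A \emph{list} of length $n$ is an array of $n$ blocks consisting of some codes followed by blocks equal to $\bot$. For $n$ a power of two, we first build a monotone \emph{filter}. It maps a list to the list of its entries whose $t$-th bit is $v$.

For $n=1$, take the conjunction of each wire with rail $(t,v)$. For $n>1$, filter the two halves recursively, obtaining $A$ and $B$, and pad both with $\bot$ to length $n$. A dual-rail circuit on the first half computes, in binary, the number $d$ of its entries with $t$-th bit $v$. Shift $B$ to the right by $d$ blocks in $\log n$ layers. In layer $i$, the new block at position $x$ is
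\[
\big(B_x\wedge\code{d}[i,0]\big)\vee\big(B_{x-2^i}\wedge\code{d}[i,1]\big),
\]
where blocks out of range are $\bot$. Output the disjunction of $A$ and the shifted $B$. If the first half contains only codes, $d$ is computed correctly and so is the output. Otherwise $B=\bot$, and its shift is $\bot$ whatever the rails of $d$ carry. For $n\le M$, the filter has size $O(n\log^3M)$.

Now take a list of length $M$ in which no value occurs more than $K$ times. Split it by the first bit, split both results by the second bit, and so on. At depth $i$ each of the $2^i$ lists has at most $KM/2^i$ entries, so we may cut it to length $\min(M,KM/2^i)$. The total size is $O(KM\log^4M)$. At depth $\log M$ we have, for each $c$, a list of length $K$ holding the occurrences of $c$. Let $D[c,b]$ be the disjunction of the wires in its $b$-th block. It is $1$ iff $c$ occurs at least $b$ times.

Finally, pad the input $Z$ of the sieve with $\top$ to $M$ blocks. Let $\tilde Z$ be obtained by negating every wire and exchanging the two rails of every bit. This operation fixes codes and maps $\top$ to $\bot$. Put $\Sv(Z)=\neg D(\tilde Z)$. By De Morgan's laws, this is a monotone circuit of the same size as $D$.
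\end{proof}

\subsection{The System and Its Solution}

We encode the result of a probe by three bits $(\wire{alarm},\wire{found},\wire{secret})$. The codewords are $(0,0,0)$ for \texttt{blank}, $(1,0,0)$ for \texttt{alarm}, and $(0,1,\beta)$ for $\texttt{found}(\beta)$.

\begin{theorem}\label{thm:construction}
Let $S\le M$. Suppose we are given labels $z_{i,r}$ of length $\ell$, where $1\le\ell\le s$, and monotone circuits $T_{r,c}$ and $H_{i,r}$ of size at most $s$, possibly with oracle gates. In time near-linear in its size, one can build a system of size $O(M^2s\log^6M)$ with $O(S\log M)$ outputs and the following property. Whenever $S$ balanced vaults satisfy
\[
T_{r,c}(\code{z_{i,r}})=\code{\probe_i(r,c)}\qquad\text{and}\qquad H_{i,r}(\code{\kappa_i})=\code{p_{i,r}}\qquad\text{for all } i,r,c,
\]
the bit $W_0$ of the solution is their answer. The system contains $K^2$ copies of each $T_{r,c}$, one copy of each $H_{i,r}$, and no other oracle gates.
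\end{theorem}

We give the construction, then prove it correct in two lemmas.

\paragraph{Variables.}
For $j=1,\dots,S$, the vectors $X$ and $Y$ have blocks $X_j$ and $Y_j$, intended to hold the code of the \emph{record} $x_j=(\rho_j,p_{j,\rho_j},\beta_j)$. There is one more bit, with index $0$. For such a block $Z$ and a row $r$, two tests read the rails of the field $\rho$:
\[
\wire{eq}(Z,r)\triangleq\bigwedge_{t}Z[t,r_t],\qquad
\wire{ne}(Z,r)\triangleq\bigvee_{t}Z[t,1-r_t].
\]
On codes they test equality and inequality with $r$. Below, an operation between a bit and a block applies to every wire of the block.

\paragraph{Lanes.}
Each row $r$ has $K$ \emph{lanes} $\lambda=(r,a)$, with $1\le a\le K$. A counter selects the lane of each vault. Let $\wire{cnt}_{1,r,a}$ be $1$ iff $a=1$, let $\wire{cnt}_{j,r,0}=0$, and define
\begin{align*}
\wire{cnt}_{j+1,r,a}&\triangleq\big(\wire{cnt}_{j,r,a}\wedge\wire{ne}(Y_j,r)\big)\vee\big(\wire{cnt}_{j,r,a-1}\wedge\wire{eq}(Y_j,r)\big),\\
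\wire{act}_{j,\lambda}&\triangleq\wire{eq}(X_j,r)\wedge\wire{cnt}_{j,r,a}.
\end{align*}
Vault $j$ is \emph{active} in $\lambda$ if $\wire{act}_{j,\lambda}=1$. This is the only place where $X$ is used.

\paragraph{Workers.}
Each lane $\lambda=(r,a)$ has $KM$ \emph{workers} $u=(c,b)$, with $c\in[M]$ and $1\le b\le K$. Let $P_{j,r}$ be $H_{j,r}$ applied to the key fields of $Y_j$. For each rail $e$ of a label, define
\begin{align*}
\wire{seen}_{j,\lambda}[e]&\triangleq\bigvee_{i\le j}\big(\wire{act}_{i,\lambda}\wedge\code{z_{i,r}}[e]\big),\\
\wire{in}_{\lambda,u}[e]&\triangleq\wire{seen}_{S,\lambda}[e]\wedge\Sv\big(\wire{seen}_{1,\lambda}[e]\vee P_{1,r},\ \dots,\ \wire{seen}_{S,\lambda}[e]\vee P_{S,r}\big)[u].
\end{align*}
The worker computes $\wire{out}_{\lambda,u}\triangleq T_{r,c}(\wire{in}_{\lambda,u})$. It is \emph{quiet} if some rail of $\wire{in}_{\lambda,u}$ is $1$ and $\wire{out}_{\lambda,u}[\wire{alarm},0]=1$.

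\paragraph{Outputs.}
For $\lambda=(r,a)$ and $1\le j\le S$, define
\begin{align*}
\wire{pass}_{j,\lambda}&\triangleq\wire{act}_{j,\lambda}\wedge[\text{at least }KM-j+1\text{ workers of }\lambda\text{ are quiet}],\\
\wire{report}_\lambda&\triangleq\bigvee_{u=(c,b)}\Big(\wire{out}_{\lambda,u}[\wire{found},1]\wedge\big(\code{r},\code{c},\wire{out}_{\lambda,u}[\wire{secret},\cdot]\big)\Big),\\
G_j(X,Y)&\triangleq\bigvee_\lambda\big(\wire{pass}_{j,\lambda}\wedge\wire{report}_\lambda\big).
\end{align*}
Finally, $G_0$ is the $1$-rail of a dual-rail parity circuit applied to the secret fields of $Y_1,\dots,Y_S$. Nothing depends on $X_0$ or $Y_0$.

\medskip
For the analysis, fix balanced vaults as in the theorem and put
\[
a_{j,r}\triangleq1+|\{i<j\mid\rho_i=r\}|,\qquad
u_{j,r}\triangleq\big(p_{j,r},\,|\{i\le j\mid p_{i,r}=p_{j,r}\}|\big).
\]
The \emph{key lane} of vault $j$ is $\lambda_j\triangleq(\rho_j,a_{j,\rho_j})$. By balance, these lanes and workers exist. The key lanes are distinct, and so are $u_{1,r},\dots,u_{S,r}$ for each $r$. Two facts follow from the definitions.
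\begin{itemize}
\item[(A)] If $Y_i=\code{x_i}$ for all $i<j$, then $\wire{cnt}_{j,r,a}=1$ iff $a=a_{j,r}$.
\item[(B)] The outputs of $\Sv(\code{p_{1,r}},\dots,\code{p_{j,r}},\top,\dots,\top)$ that equal $0$ are exactly $u_{1,r},\dots,u_{j,r}$.
\end{itemize}

\begin{lemma}[The true records survive]\label{lem:complete}
$W_j\ge\code{x_j}$ for $j=1,\dots,S$.
\end{lemma}
\begin{proof}
Let $X=(0,\code{x_1},\dots,\code{x_S})$ and $Y=L(X)$, and evaluate the circuit at $(X,Y)$. It suffices to prove $Y_j\ge\code{x_j}$, which we do by induction on $j$. Let $r=\rho_j$ and $\lambda=\lambda_j$. By the induction hypothesis, monotonicity and (A), vault $j$ is active in $\lambda$. Moreover $P_{i,r}\ge\code{p_{i,r}}$ for $i<j$.

Let $e$ be a rail with $\code{z_{j,r}}[e]=1$. Then $\wire{seen}_{i,\lambda}[e]=1$ for all $i\ge j$. So the argument of the sieve for $e$ is at least $(\code{p_{1,r}},\dots,\code{p_{j-1,r}},\top,\dots,\top)$. By (B), every worker $u=(c,b)$ other than $u_{1,r},\dots,u_{j-1,r}$ has $\wire{in}_{\lambda,u}\ge\code{z_{j,r}}$, and hence $\wire{out}_{\lambda,u}\ge\code{\probe_j(r,c)}$. The key row has no alarm, so these $KM-j+1$ workers are quiet and $\wire{pass}_{j,\lambda}=1$. One of them is $u_{j,r}$, which gives $\wire{report}_\lambda\ge\code{x_j}$. Thus $Y_j=G_j(X,Y)\ge\code{x_j}$.
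\end{proof}

\begin{lemma}[Nothing else survives]\label{lem:sound}
$W_j\le\code{x_j}$ for $j=1,\dots,S$.
\end{lemma}
\begin{proof}
We use induction on $j$, so assume $W_i\le\code{x_i}$ for $i<j$. Let
\[
Y=(1,\code{x_1},\dots,\code{x_j},\top,\dots,\top),
\]
and evaluate the circuit at $(W,Y)$. We show $G(W,Y)\le Y$, from which $W=L(W)\le Y$ follows. It suffices to prove, for every lane $\lambda=(r,a)$ and every $i\le j$, that $\wire{pass}_{i,\lambda}\wedge\wire{report}_\lambda\le\code{x_i}$. By the induction hypothesis and (A),
\begin{equation}\label{eq:early}
\text{a vault }i<j\text{ can be active only in its key lane }\lambda_i .
\end{equation}

\emph{Case 1: $\lambda=\lambda_h$ for some $h\le j$.} By \eqref{eq:early}, no vault $i<h$ is active in $\lambda$. If $h<S$, then by (A) we have $\wire{cnt}_{h+1,r,a'}=0$ for all $a'\le a$. The recurrence for $\wire{cnt}$ preserves this property, whatever the later blocks of $Y$ are. So no vault $i>h$ is active in $\lambda$ either, and only $\wire{pass}_{h,\lambda}$ can be $1$.

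It follows that $\wire{seen}_{S,\lambda}\le\code{z_{h,r}}$. Every worker $u=(c,b)$ therefore has $\wire{in}_{\lambda,u}\le\code{z_{h,r}}$ and $\wire{out}_{\lambda,u}\le\code{\probe_h(r,c)}$. Only workers with $c=p_{h,r}$ contribute to the report, and $\wire{report}_\lambda\le\code{x_h}$.

\emph{Case 2: $\lambda$ is none of $\lambda_1,\dots,\lambda_j$.} By \eqref{eq:early}, no vault $i<j$ is active in $\lambda$, so it remains to show $\wire{pass}_{j,\lambda}=0$. We may assume that vault $j$ is active in $\lambda$. Then $a=a_{j,r}$ by (A), and hence $r\ne\rho_j$.

Let $h\le j$, and let $e$ be a rail with $\wire{seen}_{h,\lambda}[e]=0$. The argument of the sieve for $e$ is then at most $(\code{p_{1,r}},\dots,\code{p_{h,r}},\top,\dots,\top)$. By (B), rail $e$ does not reach the worker $u_{h,r}$. In other words,
\[
\wire{in}_{\lambda,u_{h,r}}\le\wire{seen}_{h,\lambda}.
\]
For $h<j$ the right-hand side is $\bot$, so $u_{h,r}$ is not quiet. For $h=j$ it is $\code{z_{j,r}}$. Since $\probe_j(r,p_{j,r})=\texttt{alarm}$, the worker $u_{j,r}$ is not quiet either. At most $KM-j$ workers are quiet, so $\wire{pass}_{j,\lambda}=0$.
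\end{proof}

\begin{proof}[Proof of \Cref{thm:construction}]
The two lemmas give $W_j=\code{x_j}$ for $j\ge1$. Since $W=G(W,W)$, the bit $W_0$ is the answer. There are $KM$ lanes. Each has $2\ell$ sieves, $KM$ copies of circuits $T_{r,c}$, and $O(KM\ell\log M)$ further gates for its counters, prefix disjunctions, reports and outputs. All thresholds of a lane come from one sorting network on its $KM$ quiet bits. This is a monotone circuit of size $O(KM\log^2M)$~\cite{Batcher}. With the $SM$ circuits $H_{i,r}$, the total is $O(K^2M^2s\log^4M)$. Every part is given by an explicit recursion.
\end{proof}

\subsection{Lower Bounds}

We begin with the unconditional consequence.

\begin{theorem}\label{thm:oracle-lower}
There is an infinite family of oracle systems, with $g$ oracle gates and size $g\log^{O(1)}g$, for which every randomized algorithm that computes $W_0$ needs $\Omega(g^{3/2}/\log^3g)$ queries.
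\end{theorem}
\begin{proof}
Take $S=M$, and let $z_{i,r}$ be the index $i$ in binary. Let the oracle list the bits of all the functions $\probe_i$ and $\hint_i$, so that addresses have $O(\log M)$ bits. Implement $T_{r,c}$ by three oracle gates and $H_{i,r}$ by $\log M$ oracle gates. \Cref{thm:construction} gives a system that depends only on $M$, with $g=\Theta(M^2\log^2M)$. Random vaults are balanced with probability at least $1-1/M$ by \eqref{eq:balance}. So an algorithm for $W_0$ finds their answer with probability at least $2/3-1/M$. By \Cref{lem:query} it makes $\Omega(M^3)$ queries.
\end{proof}

For a rational $\alpha\in(0,\frac12]$, let $\textsc{Sim}_\alpha$ be the following problem. The input is a B\"uchi automaton over $\bits$, with $m$ transitions and at most $m^\alpha$ accepting states, and one of its states $o$. The question is whether $(*,o)$ lies in a live simulation with $A_\top$ on the left. The outer iteration can shrink the set of surviving accepting states at most $m^\alpha$ times, so the textbook algorithm takes time $O(m^{1+\alpha})$.

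\begin{theorem}[Main theorem]\label{thm:main}
If $\textsc{Sim}_\alpha$ has a randomized algorithm running in time $O(m^\gamma)$, with $\gamma\ge1$, then the answer of $M$ presented vaults can be computed in time $M^{2\gamma+1-2\alpha}\poly(s)$. Under the Vault Hypothesis, therefore, $\gamma\ge1+\alpha$. In particular, no live simulation can be decided in time $O(m^{3/2-\varepsilon})$ for any $\varepsilon>0$.
\end{theorem}
\begin{proof}
Split the vaults into $O(M^{1-2\alpha})$ groups of at most $\lfloor M^{2\alpha}\rfloor$ vaults. It suffices to find the answer of each group.

We first balance the group. For each vault $i$, draw independent uniform masks $\sigma_i,\tau_i\in[M]$. Define a new vault with the same secret, key row $\rho_i\oplus\sigma_i$, and password $p_{i,r\oplus\sigma_i}\oplus\tau_i$ in row $r$. It is presented by the labels $(z_{i,r\oplus\sigma_i},\sigma_i,\tau_i)$ and the circuits
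\[
T'((z,\sigma,\tau),c)=T(z,c\oplus\tau),\qquad
H'((z,\sigma,\tau),k)=H(z,k\oplus(\sigma,\tau))\oplus\tau .
\]
The new key rows are independent and uniform, and so are the new passwords of any fixed row. By \eqref{eq:balance}, the new group is balanced with probability at least $1-1/M$.

Obtain $T_{r,c}$ and $H_{i,r}$ from the dual-rail versions of $T'$ and $H'$ by fixing $c$ and the label, respectively. \Cref{thm:construction} and \Cref{lem:automaton} give an automaton with $M^2\poly(s)$ transitions and $O(M^{2\alpha}\log M)$ accepting states. Add unreachable non-accepting states with loops until it is an instance of $\textsc{Sim}_\alpha$. We still have $m=M^2\poly(s)$, because $s\ge\log M$.

The assumed algorithm now finds the answer of the group with error at most $1/3+1/M<2/5$. Repeat $O(\log M)$ times with fresh masks and take the majority. All groups are then answered correctly with probability at least $2/3$, in total time $M^{1-2\alpha}\cdot M^{2\gamma}\poly(s)$.
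\end{proof}

Ruling out near-linear time takes much less than the full hypothesis. With $\alpha=\frac12$, an $m^{1+o(1)}$ algorithm would open $M$ vaults of size $s=M^{o(1)}$ in time $M^{2+o(1)}$. Per vault, this is the \emph{square root} of the number of keys.

\begin{corollary}
Under the Vault Hypothesis, none of the following can be solved in time $O(m^{3/2-\varepsilon})$ for any $\varepsilon>0$, where $m$ is the number of edges or transitions: B\"uchi games, emptiness of nondeterministic B\"uchi tree automata, parity games with two priorities, and mean-payoff games with integer weights of absolute value $O(m)$.
\end{corollary}
\begin{proof}
The simulation game for $A_\top$ and an automaton from \Cref{lem:automaton} is a B\"uchi game of linear size and bounded out-degree. It is also a parity game with two priorities. For tree automata, use a one-letter alphabet, and give each state the transitions formed by one $0$-successor and one $1$-successor. For mean payoff, give accepting vertices a weight equal to the number of vertices, and all others weight $-1$. A simple cycle is then positive if it meets an accepting vertex and negative otherwise, so by positional determinacy the winner is the same.
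\end{proof}

\section{A Matching Upper Bound for Oracles}

Could a better black-box construction reach the exponent $2$? We show that it cannot. The algorithm below saves queries only. The computation between its queries may take exponential time.

\begin{theorem}\label{thm:oracle-upper}
The solution of a system with $g$ oracle gates can be computed deterministically with $O(g^{3/2})$ queries.
\end{theorem}
\begin{proof}
Let $O$ be the true oracle, assume $g\ge1$, and let $\theta=\lceil\sqrt g\rceil$. The algorithm maintains a vector $X\ge W$ and a valuation $U$ of all wires. Here $U$ is the evaluation of the circuit at a pair $(X',X)$ with $X'\ge X$ and $G(X',X)\le X$, and the addresses of all gates exact in $U$ have been queried. Initially $X'=X=\top$, which costs at most $g$ queries.

For an oracle $O'$, let $L_{O'}$ be $L(X)$ computed with $O'$, and let $U_{O'}$ be the valuation at $(X,L_{O'})$ under $O'$. If $O'$ is consistent with the answers received so far, it gives the valuation $U$ at $(X',X)$. Then $L_{O'}\le X$ and $U_{O'}\le U$. We call a consistent $O'$ \emph{small} if at most $\theta$ gates have different statuses in $U_{O'}$ and $U$.

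\emph{The algorithm.} It runs in epochs, each made of rounds. In a round, choose a small oracle $O'$ whose $L_{O'}$ is minimal among small oracles. Query the set $A$ of addresses of the gates exact in $U_{O'}$. At most $\theta$ of them are new. If all answers agree with $O'$, the round \emph{succeeds}, and we set $(X,U):=(L_{O'},U_{O'})$. Otherwise it \emph{fails}. The epoch ends as soon as
\begin{enumerate}
\item no oracle is small, or
\item a round succeeds without changing $X$, or
\item its rounds have made at least $g$ new queries.
\end{enumerate}
At the end of an epoch, compute $L_O$ and $U_O$ with at most $g$ queries by \Cref{lem:chain}. If $L_O=X$, return $X$. Otherwise set $(X,U):=(L_O,U_O)$.

In a successful round, $G(X,L_{O'})=L_{O'}$ holds for the true oracle, so $W\le L_O\le L_{O'}$. The invariants are therefore preserved, and the vector returned is $W$. Each round makes a new query, decreases $X$ or ends the epoch, so the algorithm terminates. An epoch costs at most $2g+\theta$ queries. It remains to count the epochs other than the last.

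\emph{Epochs in which $O$ is not small at some point.} At that point, $U_O$ and $U$ differ in the status of more than $\theta$ gates. By monotonicity, the valuation stored at the end of the epoch is at most this $U_O$. So more than $\theta$ gates change status during the epoch. Since $U$ only decreases, there are at most $2g$ changes of status in the whole run. Hence there are at most $2g/\theta$ such epochs.

\emph{Epochs in which $O$ is always small.} Such an epoch cannot end by (1). If it ends by (2), then $L_O\le L_{O'}=X$, so $L_O=X$ by minimality and the epoch is the last. Otherwise it ends by (3), and it has at least $g/\theta$ rounds with a new query. A successful round with a new query changes the status of a gate, so the run has at most $2g$ of those.

To count failed rounds, apply \Cref{lem:chain} with the oracle $O$ to the decreasing sequence of all values that $X$ takes in the run. Let $Q$ be the set of at most $g$ addresses queried by that procedure. We claim that in a failed round in which $O$ is small, $O$ and $O'$ disagree somewhere on $A\cap Q$.

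Suppose not, and let $O''$ agree with $O$ on $Q$ and with $O'$ on $A$. Agreement on $Q$ gives $L_{O''}=L_O$ and $U_{O''}=U_O$. Agreement on $A$ shows that $O''$ gives the valuation $U_{O'}$ at $(X,L_{O'})$, so $L_{O''}\le L_{O'}$. By minimality, $L_O=L_{O'}$, and therefore $U_O=U_{O''}=U_{O'}$. But then $O$ and $O'$ agree on $A$, and the round succeeds. This proves the claim.

An address on which $O$ and $O'$ disagree has not been queried before. So each such failed round queries a new element of $Q$, and there are at most $g$ of them. Hence there are at most $3g/(g/\theta)=3\theta$ epochs of the second kind before the last. In total there are $O(\sqrt g)$ epochs, each costing $O(g)$ queries.
\end{proof}

\section{Related Work}

\subsection{Algorithms for Simulations and Games}

Direct simulation for B\"uchi automata goes back to Dill, Hu and Wong-Toi~\cite{DHW}, and fair simulation to Henzinger, Kupferman and Rajamani~\cite{HKR}. Etessami, Wilke and Schuller~\cite{EWS} introduced delay simulation and computed both it and fair simulation through parity games, in time at most quadratic in the game size. The right-biased, double delay and repeated delay simulations are due to Correnson, Kuhn and Finkbeiner~\cite{CKF}, who study their proof rules and not their complexity.

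For B\"uchi games, the classical algorithm appears in the work of Vardi and Wolper on tree automata~\cite{VW}. The $O(n^2)$ algorithm of Chatterjee and Henzinger~\cite{CH} is linear on dense graphs, which is consistent with our bound because our games are sparse. Their distinction between small and large traps is echoed in the proof of \Cref{thm:oracle-upper}. Parity and mean-payoff games have recently been placed in polynomial time, with large exponents (see~\cite{Comin} and the references there). Our result gives a conditional superlinear lower bound for them.

\subsection{Lower Bounds}

The closest lower bounds are those of Chatterjee, Dvo\v{r}\'ak, Henzinger and Loitzenbauer~\cite{CDHL} for \emph{generalized} B\"uchi games. They rest on standard conjectures, but they use polynomially many acceptance sets and say nothing about a single one. Parys~\cite{Parys} proved a nearly quadratic query bound for two nested fixed points of an arbitrary monotone function. Such a function need not have a small monotone circuit, so that bound does not yield hard games.

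Carmosino et al.~\cite{CGIMPS} showed that fast certificates for both answers are an obstacle to reductions from satisfiability. \Cref{thm:degree} adds uniqueness, in the spirit of Jurdzi\'nski's proof that parity games lie in $\mathrm{UP}\cap\mathrm{coUP}$~\cite{Jur}, and so covers black-box reductions from Hitting Set as well. Two other customary starting points, the 3SUM and APSP conjectures, have recently been refuted~\cite{AV}.

\subsection{Query Complexity and Cryptography}

The idea of a cheap unique certificate that contains pointers refuting all its rivals is due to G\"o\"os, Pitassi and Watson~\cite{GPW}. Ambainis et al.~\cite{ABBLSS} adapted it to randomized algorithms, and hiding the pointers at a secret address is the cheat sheet method~\cite{ABK}. What is new here is that one monotone system, about as large as a single key space, can find many such certificates in succession. The charging argument in \Cref{thm:oracle-upper} is an amortized form of the classical simulation of certificates by decision trees~\cite{BI}.

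Data-dependent routing in cyclic circuits is also central to tri-state circuits~\cite{HKO}. Resistance of salted password hashing to amortization was formalized by Bellare, Ristenpart and Tessaro~\cite{BRT}. Hypotheses stating that access to a circuit does not beat a query lower bound have been used by Buhrman, Patro and Speelman~\cite{BPS} in the quantum setting.

\section{Conclusion and Future Work}

The single alternation of fixed points that separates delay simulation from direct simulation has a polynomial price. For black-box components the price is exactly a square-root factor, up to logarithms. For explicit automata the same lower bound holds unless key search in vaults can be amortized for every hash function. Taming the alternation, as almost fair simulations do, does not remove this cost, which is already present for right-biased simulation.

Two questions remain. The first is whether the Vault Hypothesis follows from a more familiar cryptographic assumption. The second is whether the algorithm of \Cref{thm:oracle-upper} has an efficient counterpart. An $m^{3/2+o(1)}$ algorithm for B\"uchi games would be the first truly subquadratic one for sparse games, and under the hypothesis it would be optimal.

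\end{document}
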